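\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Da}{\partial^{\alpha}}
\newcommand{\Dh}{\partial^{\alpha}_{h}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\title[The time-fractional $p$-Laplace equation]
{On gradient H\"older regularity and\\ the equivalence of weak solutions\\
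for the time-fractional $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Caputo derivative, $p$-Laplacian, Gradient estimates, Viscosity solutions, Distributional solutions.}
\subjclass[2020]{35R11, 35K92, 35B65, 35D30, 35D40}

\begin{document}

\begin{abstract}
We study equations of $p$-Laplace type with a Caputo time derivative of order $\al$, for all $1<p<\infty$ and $0<\al<1$. We prove that the spatial gradient of every bounded distributional solution is locally H\"older continuous, with estimates that are uniform as $\al\to1$. For the $p$-Laplacian we deduce that bounded viscosity solutions and bounded distributional solutions are the same.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$, $\al\in(0,1)$, $p\in(1,\infty)$ and an open set $\Omega\subset\R^d$. The subject of this paper is the nonlinear time-fractional diffusion equation
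\begin{equation}\label{CP}
\left\{
\begin{array}{ll}
d_t^\al u-\Div A(x,t,\na u)=f & \text{in } \Omega_T\coloneqq\Omega\times(0,T),\\
u(\cdot,0)=u_0 & \text{in } \Omega,
\end{array}
\right.
\end{equation}
for a real-valued function $u$, with data $f\in L^\infty(\Omega_T)$ and $u_0\in L^\infty(\Omega)$. The \emph{Caputo derivative} is given by
\[
d_t^\al u\coloneqq g_{1-\al}*\pa_tu,\qquad g_{1-\al}(t)\coloneqq\frac{t^{-\al}}{\Gamma(1-\al)} .
\]
The model case is the $p$-Laplacian $\Delta_pu=\Div(|\na u|^{p-2}\na u)$. In general, we require the following for some $\Lambda\ge1$ and $\kappa\in[0,1]$.
\begin{enumerate}
\item[(A1)] The field $A:\Omega_T\times\R^d\to\R^d$ is measurable in $t$, continuous in $(x,\xi)$ and $C^1$ in $\xi\neq0$, and $A(x,t,0)=0$.
\item[(A2)] For $\xi\ne0$ and $|e|=1$,
\[
A_\xi(x,t,\xi)e\cdot e\ge\Lambda^{-1}(\kappa+|\xi|)^{p-2},\qquad |A_\xi(x,t,\xi)|\le\Lambda(\kappa+|\xi|)^{p-2}.
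\]
\item[(A3)] $|A(x,t,\xi)-A(y,t,\xi)|\le\Lambda|x-y|(\kappa+|\xi|)^{p-1}$.
\end{enumerate}

Equations with a Caputo derivative describe anomalous diffusion, and two theories of weak solutions have been built for them. Viscosity solutions were developed in \cite{GN,N,TY}. Distributional solutions for the $p$-Laplacian were constructed in \cite{A,LRS}; their boundedness was proved in \cite{VZ1} and their decay in \cite{VZ2,DVV}. Giga, Mitake and Sato \cite{GMS} showed that the two theories give the same solution of the Dirichlet problem when the operator is linear and uniformly elliptic.

For $\al=1$, the theory of the $p$-Laplace equation rests on the H\"older continuity of the gradient, proved by DiBenedetto and Friedman \cite{DF} (see also \cite{W,D}). The two notions of solution were identified in that case by Juutinen, Lindqvist and Manfredi \cite{JLM}. For $\al<1$ and $p\ne2$ we know of no counterpart of either theorem, nor of a local bound for the gradient. We prove both theorems here, in the full range of $p$ and $\al$.

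\subsection{The two notions of solution}
We always extend $u$ by $u(\cdot,t)=u_0$ for $t\le0$. The Caputo derivative then takes the Marchaud form
\[
\Da u(t)\coloneqq\int_0^\infty\big(u(t)-u(t-s)\big)\,\nu(ds),\qquad
\nu(ds)\coloneqq\frac{\al\,ds}{\Gamma(1-\al)s^{1+\al}} .
\]
Note that $\nu([s,\infty))=g_{1-\al}(s)$. For bounded measurable $u$, the distribution $\Da u$ is defined by duality, and it equals $\pa_t[g_{1-\al}*(u-u_0)]$ in $\Omega_T$. The operator $\Da$ commutes with mollification.

\begin{Def}\label{def:weak}
A function $u\in L^\infty(\Omega_T)$ with $\na u\in L^p_{\rm loc}(\Omega_T)$ is a \emph{bounded distributional solution} of \eqref{CP} if
\[
\int_{\Omega_T}\Big(-[g_{1-\al}*(u-u_0)]\,\pa_t\ph+A(x,t,\na u)\cdot\na\ph\Big)\,dxdt=\int_{\Omega_T}f\ph\,dxdt
\]
for every $\ph\in C_c^\infty(\Omega_T)$.
\end{Def}

For viscosity solutions we assume
\begin{enumerate}
\item[(A4)] $A(x,t,\xi)=|\xi|^{p-2}\xi$, $f\in C(\Omega_T)$ and $u_0\in C(\Omega)$.
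\end{enumerate}
If $p<2$, then $\Delta_p$ is singular at critical points, and we restrict the test functions in the manner of \cite{OS}. Fix $q>\max\{2,p/(p-1)\}$. A $C^2$ function $\ph$ is \emph{admissible at} $z_0=(x_0,t_0)$ if $p\ge2$, or $\na\ph(z_0)\neq0$, or $\ph(x,t)=c|x-x_0|^q+\psi(t)$ with $c\in\R$. In each case $\Delta_p\ph$ is continuous near $z_0$. In the last case $\Delta_p\ph(z_0)=0$.

\begin{Def}\label{def:visc}
A bounded function $u\in C(\Omega_T)$ is a \emph{viscosity supersolution} of \eqref{CP} if the following holds. Let $Z=B_r(x_0)\times(t_0-r,t_0+r)\Subset\Omega_T$, and let $\ph\in C^2(\overline Z)$ be admissible at $z_0=(x_0,t_0)$, with $\ph\le u$ in $Z$ and $\ph(z_0)=u(z_0)$. Then
\[
\Da\ph^u(z_0)-\Delta_p\ph(z_0)\ge f(z_0),
\]
where $\ph^u\coloneqq\ph$ in $Z$ and $\ph^u\coloneqq u$ outside $Z$. \emph{Subsolutions} are defined by reversing both inequalities. A \emph{bounded viscosity solution} is a function with both properties.
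\end{Def}

Neither definition involves a condition on $\pa\Omega$. The initial datum enters both through the memory term.

\subsection{Main results}
Throughout the paper, $\al_0\in(0,1)$ is fixed and $\al\in[\al_0,1)$.

\begin{Th}\label{thm:reg}
Assume (A1)--(A3). There is $\beta=\beta(d,p,\Lambda,\al_0)\in(0,1)$ with the following property. Let $u$ be a bounded distributional solution of \eqref{CP}, with $|u|,|u_0|,|f|\le M$. After a change on a null set, $u$ and $\na u$ are continuous in $\Omega_T$. Moreover, for every $R>0$,
\begin{gather*}
|\na u(x,t)|\le C,\qquad |u(x,t)-u(x,s)|\le C|t-s|^{\al/2},\\
|\na u(x,t)-\na u(y,s)|\le C\big(|x-y|+|t-s|^{\al/2}\big)^\beta
\end{gather*}
whenever $t,s\in(R,T)$ and $x,y\in\Omega$ have distance at least $R$ from $\pa\Omega$. The constant $C$ depends only on $d,p,\Lambda,\al_0,M$ and $R$.
\end{Th}

\begin{Th}\label{thm:equiv}
Assume (A4). A function is a bounded distributional solution of \eqref{CP} if and only if it agrees almost everywhere with a bounded viscosity solution. In particular, bounded viscosity solutions satisfy the estimates of Theorem \ref{thm:reg}.
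\end{Th}

For the Dirichlet problem the regularity extends to the lateral boundary.

\begin{Th}\label{thm:bdry}
Let $\Omega$ be bounded and smooth, and let $A=|\xi|^{p-2}\xi$. If a bounded distributional solution $u$ of \eqref{CP} belongs to $L^p_{\rm loc}(0,T;W_0^{1,p}(\Omega))$, then $u$ and $\na u$ are H\"older continuous on $\overline\Omega\times(R,T)$ for every $R>0$.
\end{Th}

\begin{Rem}
The gradient need not be Lipschitz continuous. For $p>2$, the function $u=u_0=|x|^{p/(p-1)}$ solves the model equation with constant $f$, so $\beta\le1/(p-1)$. Our proof is scalar, and does not cover the systems treated in \cite{DF}.
\end{Rem}

We outline the method. As in \cite{GLM,GMS,ACV}, we replace \eqref{CP} by a sequence of elliptic problems, and we prove all estimates for this scheme, uniformly in the step size. The general plan is that of \cite{DF,D}, applied to directional derivatives as in \cite{IJS}. In a cylinder whose shape depends on the size of the gradient, either $|\na u|$ drops by a fixed factor, or $\na u$ stays away from zero and the equation becomes uniformly elliptic.

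Memory creates two obstacles. First, the equation for $\pa_eu$ contains the whole history of $\pa_eu$, for which no bound is available; indeed $u_0$ has no derivatives. We keep the history in divergence form, so that only $\sup|u|$ is needed. At gradient level $\mu$ we work in balls of radius $H/\mu$ with $H$ large. There the history and the spatial mean of $\pa_eu$ both have relative size $1/H$, and so the gradient must drop. This gives the Lipschitz bound for all $p>1$ at once.

Second, the linear theory of \cite{Z1,KRZ} does not apply, since the equation for $\pa_eu$ is uniformly elliptic only on certain level sets. We reduce the energy estimates to scalar inequalities in time, and solve these with the explicit inverse of the Gr\"unwald--Letnikov operator. De Giorgi's iteration is then carried out at the times where the energy is largest, at which the fractional derivative has a sign. No fractional Sobolev embedding is used, and the constants stay bounded as $\al\to1$.

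We mention some further related work. The De Giorgi--Nash theorem for linear time-fractional equations is due to Zacher \cite{Z1}, who applied it to nondegenerate quasilinear problems in \cite{Z2}. See \cite{KRZ} for general kernels and \cite{ACV} for nonlocal diffusion in space. For linear equations with coefficients measurable in time, $L^p$ estimates are proved in \cite{DK} and Schauder estimates in \cite{CR}. Gradient H\"older estimates for the space-fractional $p$-Laplacian with an ordinary time derivative were obtained recently in \cite{GJS}. The equivalence of weak solutions for elliptic equations is treated in \cite{I,JLM,JJ}.

Section \ref{sec:DS} introduces the scheme and proves its convergence. Section \ref{sec:EE} derives two lemmas on linear equations from energy estimates. We use them in Section \ref{sec:GE} to estimate the gradient of the discrete solutions. The three theorems are proved in Section \ref{sec:proof}.

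\section{The discrete scheme}\label{sec:DS}

Write $(1-z)^\al=1-\sum_{j\ge1}c_jz^j$, so that $c_j>0$ and $\sum_jc_j=1$. For $h>0$, the Gr\"unwald--Letnikov operator (see \cite{L}) acts on bounded functions by
\[
\Dh y(t)\coloneqq\int\big(y(t)-y(t-s)\big)\,\nu_h(ds),\qquad \nu_h\coloneqq h^{-\al}\sum_{j\ge1}c_j\de_{jh}.
\]
Points of $h\Z$ are called \emph{grid times}. For $\ell>0$ we have $\int(1-e^{-s/\ell})\,\nu_h(ds)=h^{-\al}(1-e^{-h/\ell})^\al\le\ell^{-\al}$. Hence
\begin{equation}\label{tail}
\nu_h([\ell,\infty))\le\int\min\{1,s/\ell\}\,\nu_h(ds)\le2\ell^{-\al}.
\end{equation}
Let $\Phi$ be convex and $C^1$, and let $\eta:\R\to[0,1]$ have Lipschitz constant $1/\ell$. The definition and \eqref{tail} give
\begin{equation}\label{chain}
\Dh\Phi(y)\le\Phi'(y)\,\Dh y,\qquad |\Dh(\eta y)-\eta\,\Dh y|\le2\ell^{-\al}\sup|y| .
\end{equation}
Let $I$ consist of $n$ consecutive grid times. Suppose that $y\ge0$, and that $y\le N$ at all grid times before $I$. Then $\sum_{t\in I}(y(t)-y(t-jh))\ge-N\min\{j,n\}$, and so
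\begin{equation}\label{sum}
h\sum_{t\in I}\Dh y(t)\ge-2N(nh)^{1-\al}.
\end{equation}

Since $\sum_{j>n}c_j=\prod_{i=1}^n(1-\al/i)\sim n^{-\al}/\Gamma(1-\al)$, we have $\nu_h([s,\infty))\to g_{1-\al}(s)$ as $h\to0$. For bounded Lipschitz $y$ and any $S>0$,
\[
\Dh y(t)=\int_0^Sy'(t-s)\,\nu_h([s,\infty))\,ds+O(S^{-\al}\sup|y|),
\]
and the same holds for $\Da$ and $\nu$. By \eqref{tail} and dominated convergence,
\begin{equation}\label{consist}
\sup|\Dh y-\Da y|\to0\quad\text{as }h\to0,\text{ uniformly for $y$ in bounded subsets of }W^{1,\infty}.
\end{equation}

\begin{Lem}\label{lem:scalar}
Let $t_i=t_0+ih$ be grid times, and let $y=0$ at all grid times before $t_0$. The hypotheses below are required at $t_0,\dots,t_n$.
\begin{enumerate}
\item[(i)] If $\Dh y\le\phi$ and $0\le\phi\le1$, then $y(t_n)\le\al^{-1}\big(h\sum_{i=0}^n\phi(t_i)\big)^\al$.
\item[(ii)] If $\Dh y\ge-\lambda$ for a constant $\lambda\ge0$, then
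\[
y(t_n)\ge\frac{\al}{n+1}\sum_{i=0}^ny(t_i)-\frac\lambda\al\big((n+1)h\big)^\al .
\]
\item[(iii)] If $|\Dh y|\le1$, then $|y(t_n)-y(t_k)|\le2\al^{-1}(t_n-t_k)^\al$ for $0\le k\le n$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $(1-z)^{-\al}=\sum_{i\ge0}\omega_iz^i$. Then
\begin{equation}\label{green}
y(t_n)=h^\al\sum_{i=0}^n\omega_i\,\Dh y(t_{n-i}),\qquad \omega_i=\prod_{l=1}^i\Big(1-\frac{1-\al}l\Big)\le(i+1)^{\al-1}.
\end{equation}
The $\omega_i$ are positive and decreasing, and
\[
h^\al\omega_i\le\int_{ih}^{(i+1)h}s^{\al-1}\,ds,\qquad \sum_{l=0}^i\omega_l=\frac{i+\al}\al\,\omega_i .
\]
Among functions $\psi:(0,\infty)\to[0,1]$ with a given integral, $\int s^{\al-1}\psi(s)\,ds$ is largest for the indicator of an interval starting at $0$. This gives (i).

If $\Dh y\ge0$, then
\[
\sum_{i=0}^ny(t_i)=h^\al\sum_{i=0}^n\frac{i+\al}{\al}\,\omega_i\,\Dh y(t_{n-i})\le\frac{n+1}\al\,y(t_n).
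\]
We obtain (ii) by applying this to $y(t_i)+\lambda h^\al\sum_{l\le i}\omega_l$. Finally, in (iii), formula \eqref{green} and the monotonicity of $\omega_i$ give $|y(t_n)-y(t_k)|\le2h^\al\sum_{i<n-k}\omega_i$.
\end{proof}

We now define the scheme. Fix a ball $B\Subset\Omega$ and $0<T_1<T_2<T$ with $T_2-T_1\le1$. Let $u$ be a measurable function on $\Omega\times(-\infty,T)$, and suppose that $|u|,|f|\le M$. For small $\ep>0$, let $u^\ep$ and $f^\ep$ be the standard mollifications in $(x,t)$. Let $A^\ep$ be the mollification of $A$ in $(x,t,\xi)$, minus its value at $\xi=0$.

Since $p-2>-1$, the mollification of $(\kappa+|\xi|)^{p-2}$ is comparable to $(\kappa+\ep+|\xi|)^{p-2}$. Thus $A^\ep$ is smooth and satisfies (A1)--(A3) on $\overline B\times[T_1,T_2]$, with $\kappa+\ep$ and $C(d,p)\Lambda$ in place of $\kappa$ and $\Lambda$. We also record two standard consequences of (A1) and (A2):
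\begin{gather}
|A(x,t,\xi)|\le Cm(\kappa+m)^{p-2}\quad\text{for }|\xi|\le m,\label{Abound}\\
\big(A(x,t,\xi)-A(x,t,\xi')\big)\cdot(\xi-\xi')\ge c(\kappa+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2.\label{mono}
\end{gather}

Let $0<h\le\ep\le1$. Set $U(t)\coloneqq u^\ep(t)$ at grid times $t\le T_1$. At the grid times $t\in(T_1,T_2]$, define $U(t)$ successively by
\begin{equation}\label{scheme}
\left\{
\begin{array}{ll}
\Dh U-\Div A^\ep(x,t,\na U)=f^\ep & \text{in }B,\\
U=u^\ep & \text{on }\pa B.
\end{array}
\right.
\end{equation}
Each step is a coercive, strictly monotone elliptic problem, so it has a unique solution in $W^{1,p}(B)\cap L^2(B)$.

Let $Y(t)$ satisfy $Y=M$ for $t\le T_1$ and $\Dh Y=M$ afterwards. Testing \eqref{scheme} with $(\pm U-Y)_+$ shows by induction that $|U|\le Y$. By Lemma \ref{lem:scalar}(i),
\begin{equation}\label{supbound}
|U|\le(1+2/\al_0)M .
\end{equation}
We use the following classical fact \cite[Chapter 4]{LU}, \cite{To}: if $v$ is a bounded weak solution of $-\Div A^\ep(x,t,\na v)=\phi\in L^\infty(B)$ with smooth boundary values, then $v\in C(\overline B)$ and $\na v$ is locally H\"older continuous. As $A^\ep$ is smooth and nondegenerate, Schauder theory and induction on $t$ give $U(t)\in C(\overline B)\cap C^\infty(B)$. Only this qualitative information is needed. For real $t$ we put $U(t)\coloneqq U(h\lfloor t/h\rfloor)$.

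\begin{Prop}\label{prop:conv}
Let $u$ be a bounded distributional solution of \eqref{CP}. If $h=h(\ep)$ is small enough, then $U\to u$ in $L^p(T_1,T_2;W^{1,p}(B))$ as $\ep\to0$.
\end{Prop}

\begin{proof}
Let $F^\ep$ be the mollification of $A(x,t,\na u)$, so that $\Da u^\ep=\Div F^\ep+f^\ep$. Set $E^\ep\coloneqq F^\ep-A^\ep(x,t,\na u^\ep)$. The maps $A(\cdot,t,\cdot)$ are locally equicontinuous. By Lebesgue's differentiation theorem, $A^\ep(\cdot,t,\cdot)\to A(\cdot,t,\cdot)$ locally uniformly for almost every $t$. Since $\na u^\ep\to\na u$ in $L^p$, Vitali's theorem gives $E^\ep\to0$ in $L^{p'}(B\times(T_1,T_2))$, where $p'=p/(p-1)$.

At the grid times in $(T_1,T_2]$, the function $V\coloneqq U-u^\ep$ satisfies
\[
\Dh V-\Div\big(A^\ep(x,t,\na U)-A^\ep(x,t,\na u^\ep)\big)=(\Da-\Dh)u^\ep-\Div E^\ep .
\]
Write $\|v\|_r^r\coloneqq h\sum_t\int_B|v|^r\,dx$, with the sum taken over these times. By \eqref{consist} and the convergence of Riemann sums, we can take $h(\ep)$ so small that $\|(\Da-\Dh)u^\ep\|_{p'}+\|E^\ep\|_{p'}\to0$, while $\|\na u^\ep\|_p$ stays bounded. We may also require that the step function built from $u^\ep$ converge to $u$ in $L^p(T_1,T_2;W^{1,p}(B))$.

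Test the equation with $V$ and sum in time. The fractional term is nonnegative, by \eqref{chain} and by \eqref{sum} with $y=V^2$ and $N=0$. Poincar\'e's inequality then gives
\[
\mathcal M\coloneqq h\sum_t\int_B\big(A^\ep(x,t,\na U)-A^\ep(x,t,\na u^\ep)\big)\cdot\na V\,dx\le o(1)\|\na V\|_p .
\]
If $p\ge2$, then $\|\na V\|_p^p\le C\mathcal M$ by \eqref{mono}. If $p<2$, then \eqref{mono} and H\"older's inequality give $\|\na V\|_p^2\le C\mathcal M(1+\|\na V\|_p)^{2-p}$. In both cases $\|\na V\|_p\to0$, and hence $\|V\|_p\to0$.
\end{proof}

\section{Energy estimates}\label{sec:EE}

In this section $h>0$ is arbitrary. For $0<\rho\le1$ and $E\subset B_1\times h\Z$, we set
\[
I_\rho\coloneqq(-\rho,0]\cap h\Z,\quad Q_\rho\coloneqq B_\rho\times I_\rho,\quad
|E|_h\coloneqq\min\{h,1\}\sum_t|\{x:(x,t)\in E\}| .
\]
Let $w$ be a bounded function with $w(\cdot,t)\in C^1(\overline{B_1})$ for all grid times $t\le0$. We assume that
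\begin{equation}\label{lin}
\Dh w=\Div(a\na w+G)+b\quad\text{weakly in }B_1,\text{ for every }t\in I_1,
\end{equation}
where the matrix $a$, the vector $G$ and the scalar $b$ are bounded and measurable. Fix $K\ge1$. We call $a$ \emph{$K$-elliptic} on a set if $|a|\le K$ and $a\xi\cdot\xi\ge|\xi|^2/K$ there. The constants $c,C$ in this section depend only on $d,K,\al_0$.

It suffices to prove the next two lemmas for $h\le1$. Indeed, if $h>1$, then $I_1=\{0\}$. The function $\tilde w(-j)\coloneqq h^{-\al}w(-jh)+(1-h^{-\al})w(0)$, defined on the grid of step $1$, satisfies $\tilde w(0)=w(0)$ and $\pa^\al_1\tilde w(0)=\Dh w(0)$. It also obeys any upper bound that $w$ does. For $h\le1$ we have $1\le h\,\#I_1\le2$.

\begin{Lem}\label{lem:DG}
For $\tau\in(0,1]$ there is $\sigma_0=\sigma_0(d,K,\al_0,\tau)\in(0,1)$ with the following property. Suppose that $|G|,|b|\le1$, that $a$ is $K$-elliptic on $Q_1\cap\{0<w<1\}$, and that one of the following holds:
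\begin{enumerate}
\item[(a)] $w\le1$ at all grid times;
\item[(b)] $w\le K$ at all grid times, and $|P|\le K$, $|a\na w-\pa_eP|\le K$ in $Q_1$ for some unit vector $e$ and some vector field $P$ of class $C^1$ in $x$.
\end{enumerate}
If $|Q_\tau\cap\{w>0\}|_h\le\sigma_0$, then $w\le1/2$ in $Q_{\tau/2}$.
\end{Lem}

\begin{proof}
\emph{Step 1: the energy inequality.}
Let $0\le k\le1/2$, $0<\rho'<\rho\le\tau$ and $\ell\coloneqq\rho-\rho'$. Put
\[
\Phi(s)\coloneqq\int_k^s\min\{(s'-k)_+,1-k\}\,ds',\quad v\coloneqq\Phi'(w),\quad
E_{k,\rho}(t)\coloneqq B_\rho\cap\{w(\cdot,t)>k\}.
\]
Then $0\le v\le1$ and $v^2/2\le\Phi(w)\le2Kv^2$. Almost everywhere, $\na v=\na w$ on $\{k<w<1\}$ and $\na v=0$ elsewhere. Take $\zeta\in C_c^\infty(B_\rho;[0,1])$ with $\zeta=1$ on $B_{\rho'}$ and $|\na\zeta|^2+|\na^2\zeta|\le C\ell^{-2}$.

We test \eqref{lin} with $\zeta^2v$. The only term that involves $a$ outside the set of ellipticity is $J\coloneqq\int v\,a\na w\cdot\na(\zeta^2)\,dx$. In case (a), $v\na w=v\na v$ almost everywhere. In case (b), we integrate by parts, as is done for $\al=1$ in \cite{D}:
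\[
|J|\le\Big|\int P\cdot\pa_e\big(v\na(\zeta^2)\big)\,dx\Big|+C\ell^{-1}|E_{k,\rho}(t)| .
\]
In both cases $|J|\le C\ell^{-1}\int\zeta|\na v|\,dx+C\ell^{-2}|E_{k,\rho}(t)|$. All integrands vanish outside $E_{k,\rho}(t)$, so Young's inequality yields
\[
\int\zeta^2v\,\Dh w\,dx+c\int|\na(\zeta v)|^2dx\le C\ell^{-2}|E_{k,\rho}(t)| .
\]

Let $\eta(t)$ equal $0$ for $t\le-\rho$, equal $1$ for $t\ge-\rho'$, and be linear in between. We claim that
\[
\Dh\big(\eta\Phi(w)\big)\le\eta v\,\Dh w+C\ell^{-\al}\mathbf 1_{\{w>k\}} .
\]
Where $w>k$, this follows from \eqref{chain}. Where $w\le k$, the right side is zero, and the left side is nonpositive because $\eta\Phi(w)$ takes its minimum value $0$. Therefore $y\coloneqq\eta\int\zeta^2\Phi(w)\,dx$ satisfies
\begin{equation}\label{energy}
\Dh y(t)+c\,\eta(t)\int|\na(\zeta v)|^2dx\le C\ell^{-2}|E_{k,\rho}(t)|\quad\text{for }t\in I_\rho,
\end{equation}
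and $y=0$ at earlier times.

\emph{Step 2: smallness at every time.}
Take $k=0$, $\rho=\tau$ and $\rho'=3\tau/4$. Lemma \ref{lem:scalar}(i) and \eqref{energy} give $y\le C\tau^{-2}\sigma_0^{\al_0}$. Hence
\begin{equation}\label{Y0}
|E_{1/4,\,3\tau/4}(t)|\le C\tau^{-2}\sigma_0^{\al_0}\quad\text{for every }t\in I_{3\tau/4}.
\end{equation}

\emph{Step 3: iteration.}
For $j\ge0$ set
\[
k_j\coloneqq\tfrac12-2^{-j-2},\qquad\rho_j\coloneqq\tau\big(\tfrac12+2^{-j-2}\big),\qquad Y_j\coloneqq\max_{t\in I_{\rho_j}}|E_{k_j,\rho_j}(t)| .
\]
We use \eqref{energy} with $(k,\rho,\rho')=(k_j,\rho_j,\rho_{j+1})$, at a time $t\in I_{\rho_j}$ where $y$ is largest. At this time $\Dh y\ge0$. The Faber--Krahn inequality $\int\phi^2\le C|\{\phi\neq0\}|^{2/d}\int|\na\phi|^2$, applied to $\phi=\zeta v$, gives
\[
\max y\le CY_j^{2/d}\eta(t)\int|\na(\zeta v)|^2dx\le C\tau^{-2}4^jY_j^{1+2/d}.
\]
On the other hand, $\max y\ge\frac12(k_{j+1}-k_j)^2Y_{j+1}$. Thus $Y_{j+1}\le C\tau^{-2}16^jY_j^{1+2/d}$. If $\sigma_0$ is small, then \eqref{Y0} and induction give $Y_j\le16^{-jd/2}Y_0\to0$, which proves the lemma.
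\end{proof}

\begin{Lem}\label{lem:growth}
For $\sigma>0$ there is $\de=\de(d,K,\al_0,\sigma)\in(0,1/4]$ with the following property. Suppose that $w\le1$ at all grid times, that $|G|,|b|\le\de$, and that $a$ is $K$-elliptic on $Q_1\cap\{w>0\}$. If $|Q_1\cap\{w\le0\}|_h\ge\sigma$, then $w\le1-\de$ in $Q_\de$.
\end{Lem}

\begin{proof}
We use a logarithmic test function, following \cite{M,D}. Let $\lambda\in(0,1)$ be a small number to be chosen, and assume that $|G|,|b|\le\lambda$. For $s\le1$ set
\[
\Psi(s)\coloneqq\log\frac{1+\lambda}{1+\lambda-s_+}-\frac{s_+}{1+\lambda},\qquad N\coloneqq\Psi(1).
\]
The function $\Psi$ is convex, nondecreasing and $C^{1,1}$, and it vanishes for $s\le0$. Moreover,
\[
(\Psi')^2\le\Psi''\le\lambda^{-2},\qquad\Psi(1-\lambda)\ge N-\log2,\qquad N\to\infty\ \text{ as }\lambda\to0 .
\]
Let $\zeta$ be the positive multiple of $1-|x|^2$ with $\int_{B_1}\zeta^2=1$. Set $y\coloneqq\int_{B_1}\zeta^2\Psi(w)\,dx$, so that $0\le y\le N$ at all grid times.

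Test \eqref{lin} with $\zeta^2\Psi'(w)$. The principal term controls $K^{-1}\int\zeta^2\Psi''(w)|\na w|^2$. The quantities $|G|^2\Psi''$, $|G|\Psi'$ and $|b|\Psi'$ are at most $1$. By \eqref{chain}, the bound $(\Psi')^2\le\Psi''$ and Young's inequality,
\begin{equation}\label{log}
\Dh y+c\int_{B_1}\zeta^2|\na\Psi(w)|^2dx\le C\quad\text{on }I_1,
\end{equation}
with constants independent of $\lambda$. We use \eqref{log} twice.

First, fix $\tau\in(0,1/2]$ with $(2d+1)\tau|B_1|\le\sigma/2$, and let $t\in I_\tau$. The points $(x,s)\in Q_1$ with $s>t$ or $|x|\ge1-\tau$ form a set of measure at most $\sigma/2$. Since $\Psi(w)=0$ on $\{w\le0\}$, it follows that
\[
h\sum_{s\in I_1,\ s\le t}\big(N-y(s)\big)\ge c\tau^2\sigma N .
\]
Because $N-y\ge0$, the function $z\coloneqq(N-y)\mathbf 1_{I_1}$ satisfies $\Dh z\ge-\Dh y\ge-C$ on $I_1$. Lemma \ref{lem:scalar}(ii) now gives
\[
N-y(t)\ge2c_1N-C\quad\text{for all }t\in I_\tau,
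\]
where $c_1=c_1(d,\al_0,\sigma)>0$. If $\lambda$ is small, we conclude that $\Psi(w)-y\ge c_1N$ on $Q_\tau\cap\{w>1-\lambda\}$.

Second, we sum \eqref{log} over $I_1$ and use \eqref{sum}. Together with the weighted Poincar\'e inequality $\int\zeta^2|\Psi(w)-y|^2\le C\int\zeta^2|\na\Psi(w)|^2$ from \cite[Lemma 3]{M}, this yields
\[
(c_1N)^2\,|Q_\tau\cap\{w>1-\lambda\}|_h\le Ch\sum_{t\in I_1}\int_{B_1}\zeta^2|\na\Psi(w)|^2dx\le C(1+N).
\]
Choose $\lambda$ so small that the measure on the left is at most $\sigma_0(d,K,\al_0,\tau)$. Lemma \ref{lem:DG}(a), applied to $(w-1+\lambda)/\lambda$, shows that $w\le1-\lambda/2$ in $Q_{\tau/2}$. We take $\de\coloneqq\min\{\lambda,\tau\}/2$.
\end{proof}

\section{The gradient estimate}\label{sec:GE}

Write $\cC(r,\theta)\coloneqq\overline{B_r}\times((-\theta,0]\cap h\Z)$. Let $R\in(0,1]$ and $M\ge1$. In this section $A$ is smooth and satisfies (A1)--(A3) with $\kappa\in(0,2]$. We consider a function $U$ with $|U|\le M$ on $\overline{B_{2R}}$ at all grid times $t\le0$. We assume that $U$ is smooth in $x$ and that
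\begin{equation}\label{deq}
\Dh U-\Div A(x,t,\na U)=f,\qquad|f|\le M,\qquad\text{in }\cC(2R,2R).
\end{equation}
A constant is said to \emph{depend on the data} if it depends only on $d,p,\Lambda,\al_0,M,R$. Two operations will be used repeatedly.

\emph{Cutting off the past.}
For $t>t_*$ we have
\begin{equation}\label{cut}
\Dh\big(y\mathbf 1_{(t_*,\infty)}\big)(t)=\Dh y(t)+\int_{[t-t_*,\infty)}y(t-s)\,\nu_h(ds).
\end{equation}
By \eqref{tail}, replacing $U$ by zero at all times up to $t_*$ changes $f(\cdot,t)$ by at most $2M(t-t_*)^{-\al}$.

\emph{Rescaling.}
Given $r>0$ and $0<\mu\le m$, define $\theta$ by
\begin{equation}\label{theta}
\theta^\al=r^2(\kappa+m)^{2-p}.
\end{equation}
Suppose that the equation in \eqref{deq} holds in $(x_0,t_0)+\cC(r,\theta)$, where $t_0$ is a grid time, and that $|\na U|\le m$ there. For a unit vector $e$ and $k\in\R$, set
\begin{equation}\label{w}
w(x,t)\coloneqq\mu^{-1}\big((\pa_eU)(x_0+rx,t_0+\theta t)-k\big).
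\end{equation}
We differentiate the equation in the sense of distributions. This shows that $w$ solves \eqref{lin} on the grid of step $h/\theta$, with $b=0$ and
\[
a=(\kappa+m)^{2-p}A_\xi,\qquad G=\frac r\mu(\kappa+m)^{2-p}(A_xe+fe).
\]
Here $A$ and its derivatives are evaluated along $\na U$. Put $P\coloneqq\mu^{-1}(\kappa+m)^{2-p}A$. Then $\pa_eP-a\na w=\frac r\mu(\kappa+m)^{2-p}A_xe$, so (A3) gives
\begin{equation}\label{G}
\max\big\{|G|,\,|a\na w-\pa_eP|\big\}\le\frac r\mu\Big(\Lambda(\kappa+m)+(\kappa+m)^{2-p}\sup|f|\Big)\quad\text{in }Q_1 .
\end{equation}
By (A2) and \eqref{Abound}, there is $K=K(d,p,\Lambda)\ge6$ such that
\begin{equation}\label{K}
a\text{ is $K$-elliptic where }|\na U|\ge m/4,\qquad\text{and}\qquad 4|P|\le K\ \text{ if }\mu=m .
\end{equation}

With this $K$, let $\sigma_0$ be given by Lemma \ref{lem:DG} for $\tau=1$. Let $\de$ be given by Lemma \ref{lem:growth} for $\sigma=\min\{\sigma_0,|B_1|/4\}$, and set
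\[
\gamma\coloneqq1-\de/4\in[15/16,1).
\]
These numbers depend only on $d,p,\Lambda,\al_0$. Below, subsets of $Q_1$ are measured by $|\cdot|_{h/\theta}$.

\begin{Th}\label{thm:lip}
There is $L\ge1$, depending on the data, such that $|\na U|\le L$ in $\cC(R,R)$.
\end{Th}

\begin{proof}
Set $H\coloneqq12dM/\de$. For $\mu\ge1$, put $r(\mu)\coloneqq H/\mu$, and define $\theta(\mu)$ by \eqref{theta} with $m=\mu$. Then $\theta(\mu)^\al\le3H^2\mu^{-p}$. Take $L\ge12\Lambda H/\de$ with $3H^2L^{-p}\le1$. Let $\mu\ge L$, and let $z_0=(x_0,t_0)$ satisfy $z_0+\cC(r(\mu),2\theta(\mu))\subset\cC(2R,2R)$. We claim that
\begin{equation}\label{drop}
|\na U|\le\mu\ \text{ in }z_0+\cC(r(\mu),2\theta(\mu))\quad\Longrightarrow\quad|\na U(z_0)|\le\gamma\mu .
\end{equation}

Replace $U$ by zero at all times up to $t_0-2\theta$. Then $|f|\le3M\theta^{-\al}$ for $t>t_0-\theta$. Define $w$ by \eqref{w} with $k=0$. We have $|w|\le1$ at all grid times, and \eqref{G} gives
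\[
|G|\le\frac{3\Lambda H}\mu+\frac{3M}H\le\frac\de2 .
\]
Furthermore, $w$ is the derivative in the direction $e$ of a function bounded by $M/(\mu r)=M/H$. By the divergence theorem, the mean of $w(\cdot,t)$ over $B_1$ is at most $dM/H\le1/8$. Since $w\ge-1$, it follows that $w(\cdot,t)\le1/2$ on at least a quarter of $B_1$, for every $t\in I_1$. In view of \eqref{K}, Lemma \ref{lem:growth} applies to $2w-1$ and gives $w(0,0)\le1-\de/2$. As $e$ is arbitrary, \eqref{drop} follows.

Set $\mu_j\coloneqq\gamma^{-j}L$. We have $\theta(\mu_j)\le\theta(\mu_j)^\al\le3H^2\mu_j^{-p}$, so after enlarging $L$,
\[
\sum_{j\ge0}\big(r(\mu_j)+2\theta(\mu_j)\big)\le R .
\]
Suppose that $|\na U(z_0)|>L$ at some $z_0\in\cC(R,R)$. By \eqref{drop}, we find successively points $z_j\in z_{j-1}+\cC(r(\mu_j),2\theta(\mu_j))$ with $|\na U(z_j)|>\mu_j$. All these cylinders lie in $\cC(2R,2R)$. But $\na U$ is bounded there, since $U$ is smooth in $x$ and there are finitely many grid times. This is a contradiction.
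\end{proof}

\begin{Th}\label{thm:holder}
There are $\beta=\beta(d,p,\Lambda,\al_0)\in(0,1)$ and a constant $C$ depending on the data such that, for $(x,t)\in\cC(R,R)$,
\[
|\na U(x,t)-\na U(0,0)|\le C\big(|x|+|t|^{\al/2}\big)^\beta,\qquad|U(0,t)-U(0,0)|\le C|t|^{\al/2}.
\]
\end{Th}

\begin{proof}
\emph{Step 1: the second estimate.}
We may assume that $-R/2\le t<0$. Let $\phi_r$ be a standard mollifier of radius $r\le R$, and set $y\coloneqq\int U\phi_r\,dx$. By \eqref{deq} and Theorem \ref{thm:lip}, we have $|\Dh y|\le C/r$ and $|y-U(0,\cdot)|\le Lr$ at the grid times in $(-R,0]$. Multiply $y$ by a cutoff that increases linearly from $0$ at $-R$ to $1$ at $-R/2$. Then \eqref{chain} and Lemma \ref{lem:scalar}(iii) give $|y(t)-y(0)|\le C|t|^\al/r$. Now take $r=R|t|^{\al/2}$.

\emph{Step 2: the cylinders.}
For the first estimate, replace $U$ by zero at all times up to $-R$. Then $|\na U|\le L$ on $\overline{B_R}$ at all grid times, and the equation holds in $\cC(R,R/2)$ with $|f|\le5M/R$. Choose $S\ge2$ and $\rho$ so that
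\[
24(S-1)^{-\al_0}\le\de/2,\qquad\rho=2^{-p-1}\de/S .
\]
We shall construct numbers $m_j$ with $m_0=L$ and $m_{j+1}\in\{m_j,\gamma m_j\}$. Given these, set
\[
r_j\coloneqq\rho^jr_0,\qquad\mu_j\coloneqq\gamma^jL,\qquad\theta_j^\al\coloneqq r_j^2(\kappa+m_j)^{2-p},\qquad\cC_j\coloneqq\cC(r_j,S\theta_j).
\]
For any such sequence we have $\mu_j\le m_j$ and
\begin{equation}\label{ratio}
\rho^4\le\rho^2/2\le(\theta_{j+1}/\theta_j)^\al\le2^p\rho^2\le\rho\le1/4 .
\end{equation}
In particular $S\theta_{j+1}\le\de\theta_j$. Thus the rescaling by $(r_j,\theta_j)$ maps $\cC_{j+1}$ into $Q_\de$.

Since $2^p\rho/\gamma\le1$, the right side of \eqref{G}, with $(r,\mu,m)=(r_j,\mu_j,m_j)$ and with $5M/R$ in place of $\sup|f|$, is nonincreasing in $j$. We fix $r_0$, depending on the data, so that this quantity is at most $\de/2$ and $\cC_0\subset\cC(R,R/2)$.

We prove by induction that
\begin{equation}\label{osc}
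\osc_{\cC_j}\pa_eU\le2\mu_j\quad\text{for every unit vector }e,
\end{equation}
and that one of the following holds:
\begin{enumerate}
\item[(D$_j$)] $m_j=\mu_j$, and $|\na U|\le m_j$ in $\cC_j$;
\item[(N$_j$)] $m_j/4\le|\na U|\le m_j$ in $\cC_j$.
\end{enumerate}
For $j=0$, both \eqref{osc} and (D$_0$) are clear. Assume the statement for all indices up to $j$, and fix one alternative that holds at $j$.

\emph{Step 3: the memory term.}
Define $w$ by \eqref{w} at the origin, with $(r,\mu,m)=(r_j,\mu_j,m_j)$. In case (D$_j$) take $k=0$. In case (N$_j$) take $k=\frac12(\max_{\cC_j}\pa_eU+\min_{\cC_j}\pa_eU)$. Then $|w|\le1$ on $\overline{B_1}$ for $t>-S$.

We control the earlier values by the previous steps of the induction, as in \cite{S}. Divide the times $t\le-S$ into the intervals
\[
J_i\coloneqq\Big(-\frac{S\theta_{j-i}}{\theta_j},-\frac{S\theta_{j-i+1}}{\theta_j}\Big]\quad(1\le i\le j),\qquad
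J_{j+1}\coloneqq\Big(-\infty,-\frac{S\theta_0}{\theta_j}\Big].
\]
On $\overline{B_1}\times J_i$ we have $|w|\le1+2\gamma^{-i}\le3\cdot2^i$. This follows from \eqref{osc} if $i\le j$, and from $|\na U|\le L$ if $i=j+1$. The distance from $J_i$ to $(-1,0]$ is at least $(S-1)\theta_{j-i+1}/\theta_j$.

Now replace $w$ by zero for $t\le-S$. By \eqref{cut}, \eqref{tail} and \eqref{ratio}, the new function solves \eqref{lin} with the same $a$ and $G$, and with
\[
|b|\le\sum_{i\ge1}3\cdot2^i\cdot2(S-1)^{-\al}4^{1-i}=24(S-1)^{-\al}\le\de/2 .
\]
We thus have $|w|\le1$ at all grid times, and $|G|,|b|\le\de/2$.

\emph{Step 4: the alternatives.}
Suppose first that (D$_j$) holds, and that $Q_1\cap\{w<1/2\}$ has measure greater than $\sigma_0$ for every $e$. Lemma \ref{lem:growth}, applied to $2w-1$, gives $w\le1-\de/2$ in $Q_\de$ for every $e$. Hence $|\na U|\le\gamma\mu_j$ in $\cC_{j+1}$. With $m_{j+1}\coloneqq\gamma m_j$, we obtain (D$_{j+1}$) and \eqref{osc} for $j+1$.

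Suppose next that (D$_j$) holds, and that this measure is at most $\sigma_0$ for some $e$. By \eqref{G} and \eqref{K}, the function $2-4w$ satisfies the hypotheses of Lemma \ref{lem:DG}(b), with $\tau=1$ and the field $-4P$. Hence $w\ge3/8$ in $Q_{1/2}$. On $\cC_{j+1}$, the vector $\na U/\mu_j$ therefore lies in the set $\{|\xi|\le1,\ \xi\cdot e\ge3/8\}$. This set is contained in the closed ball with center $3e/8$ and radius $\sqrt{55/64}<15/16\le\gamma$. With $m_{j+1}\coloneqq m_j$, we obtain (N$_{j+1}$) and \eqref{osc} for $j+1$.

Suppose finally that (N$_j$) holds. Then $a$ is $K$-elliptic in all of $Q_1$. For each $e$, one of the functions $\pm w$ is nonpositive on a subset of $Q_1$ of measure at least $|B_1|/2$. Lemma \ref{lem:growth} gives $\osc_{Q_\de}w\le2-\de\le2\gamma$. With $m_{j+1}\coloneqq m_j$, we again obtain (N$_{j+1}$) and \eqref{osc} for $j+1$.

The induction is complete. By \eqref{ratio}, $\cC_j$ contains all grid points with $t\le0$ and $|x|+|t|^{\al/2}<c\rho^{2j}$, where $c>0$ depends on the data. Thus \eqref{osc} and $|\na U|\le L$ give the first estimate, with $\beta$ defined by $\rho^{2\beta}=\gamma$.
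\end{proof}

\section{Proofs of Theorems \ref{thm:reg}--\ref{thm:bdry}}\label{sec:proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:reg}}]
We may assume that $R\le1$. Set $r\coloneqq R/4$. Let $x_0\in\Omega$ with $\dist(x_0,\pa\Omega)\ge R$, and let $T_2\in(R,T)$. Consider the scheme \eqref{scheme} with $B=B_{3r}(x_0)$, $T_1=T_2-3r$, and $h=h(\ep)$ as in Proposition \ref{prop:conv}.

By \eqref{supbound}, Theorems \ref{thm:lip} and \ref{thm:holder} apply, with $r$ in place of $R$, after translating any grid point of $B_r(x_0)\times(T_2-r,T_2]$ to the origin. Their constants do not depend on $\ep$ or $h$. Along a subsequence, $U\to u$ and $\na U\to\na u$ almost everywhere. The estimates therefore pass to the limit in $B_{r/2}(x_0)\times(T_2-r,T_2)$, and they provide the continuous representative. Since $x_0$ and $T_2$ are arbitrary, this proves the theorem for pairs of points with $|x-y|,|t-s|<r/2$. For the remaining pairs it follows from the bounds on $u$ and $\na u$.
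\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:equiv}}]
\emph{Step 1: distributional solutions are viscosity solutions.}
Let $u$ be the continuous representative of a bounded distributional solution. By symmetry it suffices to show that $u$ is a supersolution. Suppose that the inequality in Definition \ref{def:visc} fails for some $\ph$, $Z$ and $z_0$. Set
\[
\psi\coloneqq\ph-\lambda\big(|x-x_0|^q+|t-t_0|^2\big)+\lambda' .
\]
This function is admissible at $z_0$, and $\Da\psi^u-\Delta_p\psi$ is continuous near $z_0$. We choose first a small $\lambda>0$, then a small cylinder $Z'=B'\times I'\Subset Z$ centered at $z_0$, and then a small $\lambda'>0$. In this way we obtain
\[
\Da\psi^u-\Delta_p\psi\le f\quad\text{in }Z',
\]
while the function $v\coloneqq\psi^u-u$, considered on $B'\times(-\infty,\sup I')$, is nonpositive outside a compact subset of $Z'$.

With $F\coloneqq A(\na\psi)-A(\na u)$, we have $\Da v\le\Div F$ in $Z'$ in the sense of distributions. Mollify this inequality and multiply it by $(v^\ep)_+$, which has compact support in $Z'$. For each $s>0$, the Cauchy--Schwarz inequality gives
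\[
\int(v^\ep)_+(t)\big(v^\ep(t)-v^\ep(t-s)\big)\,dt\ge0 .
\]
Hence $\int_{Z'}F^\ep\cdot\na(v^\ep)_+\le0$. Letting $\ep\to0$, we get $\int_{Z'}F\cdot\na v_+\le0$. By \eqref{mono}, $\na v_+=0$, and so $v_+=0$. This contradicts $v(z_0)=\lambda'>0$.

\emph{Step 2: the scheme converges to a given viscosity solution.}
Let $u$ be a bounded viscosity solution, and fix $B,T_1,T_2$ as in Section \ref{sec:DS}. Take a continuous function $\chi(t)$ with $\chi=0$ for $t\le T_1/4$ and $\chi=1$ for $t\ge T_1/2$. In the region $t>3T_1/4$, both notions of solution are unchanged if we replace $u$ by $\chi u$ and $f$ by the bounded continuous function
\[
f(x,t)+\int_0^\infty\big((1-\chi)u\big)(x,t-s)\,\nu(ds).
\]
We may therefore assume that $u$ is continuous on $\Omega\times(-\infty,T)$ and vanishes for $t\le T_1/4$.

Let $U$ solve \eqref{scheme} with $h=\ep$. We claim that $U\to u$ uniformly on $\overline B\times(-\infty,T_2]$. The proof combines the monotonicity argument of \cite{BS,GLM} with the infimal convolution of \cite{JJ}. By symmetry and the uniform continuity of $u$, it suffices to exclude that $\sup(U-u)\ge4c_0>0$ along a sequence $\ep\to0$, the supremum being taken over grid points. Set $c_1\coloneqq c_0g_{1-\al}(1)$ and
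\[
u_\lambda(x,t)\coloneqq\inf_{(y,s)\in\Omega\times(-\infty,T)}\Big\{u(y,s)+\frac{|x-y|^q+|t-s|^2}\lambda\Big\}.
\]
For small $\lambda$, this function is bounded and Lipschitz on $\overline B\times(-\infty,T_2]$. The infimum is attained at points $(y,s)$ whose distance from $(x,t)$ tends to zero uniformly as $\lambda\to0$. Fix $\lambda$ so that $0\le u-u_\lambda\le c_0$, and so that $|f(y,s)-f(x,t)|\le c_1$ at these points when $t\in[T_1,T_2]$.

For small $\ep$ we have $U-u_\lambda\le2c_0$ on $\pa B$ and at all grid times up to $T_1$. Hence $U-u_\lambda$ attains its maximum over the grid, which is at least $4c_0$, at a point $(x,t)\in B\times(T_1,T_2]$. Since $t-1\le T_1$,
\[
\Dh(U-u_\lambda)(x,t)\ge2c_0\,\nu_h([1,\infty))=2c_1+o(1).
\]
Put $\xi\coloneqq\na U(x,t)$ and $X\coloneqq\na^2U(x,t)$. By \eqref{scheme} and \eqref{consist},
\begin{equation}\label{v1}
\tr\big(A^\ep_\xi(\xi)X\big)\ge\Da u_\lambda(x,t)-f(x,t)+2c_1-o(1).
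\end{equation}
Let $(y,s)$ be a minimizer for $u_\lambda(x,t)$. The function $U(\cdot,t)-|\cdot-y|^q/\lambda$ has a maximum at $x$, so
\begin{equation}\label{v2}
|\xi|=\frac q\lambda|x-y|^{q-1},\qquad X\le\frac{q(q-1)}\lambda|x-y|^{q-2}I .
\end{equation}
Up to additive constants, both functions
\[
\ph_1(y',s')\coloneqq-\frac{|x-y'|^q+|t-s'|^2}\lambda,\qquad
\ph_2(y',s')\coloneqq U(y'+x-y,t)-\frac{|t-s'|^2}\lambda
\]
touch $u$ from below at $(y,s)$. The first is always admissible there, and the second is admissible if $x\ne y$. The definition of $u_\lambda$ also gives
\[
u(y,s)-u(y,s-s')\le u_\lambda(x,t)-u_\lambda(x,t-s')\quad\text{for all }s'>0 .
\]
We apply Definition \ref{def:visc} and let the radius of $Z$ tend to zero. This yields $\Da u_\lambda(x,t)\ge f(y,s)+\Delta_p\ph_i(y,s)$ for each admissible $\ph_i$. By \eqref{v1},
\begin{equation}\label{v3}
\tr\big(A^\ep_\xi(\xi)X\big)\ge\Delta_p\ph_i(y,s)+c_1-o(1).
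\end{equation}

Suppose that $|x-y|\to0$ along a subsequence. The matrix $A^\ep_\xi$ is symmetric and positive definite. By \eqref{v2}, the left side of \eqref{v3} is at most $C(\ep+|\xi|)^{p-2}|x-y|^{q-2}$. This bound tends to zero, because $q>2$ and $(q-1)(p-1)>1$. Also $|\Delta_p\ph_1(y,s)|\le C|x-y|^{(q-1)(p-1)-1}\to0$. This contradicts \eqref{v3}.

Otherwise $\xi$ stays in a compact subset of $\R^d\setminus\{0\}$. On this set the matrices $A^\ep_\xi$ are uniformly elliptic and converge uniformly to $A_\xi$. Then \eqref{v2}, together with \eqref{v3} for $i=1$, shows that $X$ is bounded. For $i=2$, \eqref{v3} reads
\[
\tr\big((A^\ep_\xi(\xi)-A_\xi(\xi))X\big)\ge c_1-o(1),
\]
which is again a contradiction. The claim is proved.

\emph{Step 3: viscosity solutions are distributional solutions.}
By Theorems \ref{thm:lip} and \ref{thm:holder}, the functions $U(\cdot,t)$ of Step 2 are bounded in $C^{1,\beta}_{\rm loc}(B)$, locally uniformly in $t\in(T_1,T_2)$. By interpolation, $u$ is $C^1$ in $x$, and $\na U\to\na u$ locally uniformly in $B\times(T_1,T_2)$. Hence $A^\ep(\na U)\to A(\na u)$ locally uniformly.

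Multiply \eqref{scheme}, regarded as an equation for step functions, by $\ph\in C_c^\infty(B\times(T_1,T_2))$. Integrate, and move $\Dh$ and the divergence onto $\ph$. Since $U=0$ for $t\le0$, we may pass to the limit by using \eqref{consist} with time reversed. We obtain $\Da u-\Delta_pu=f$ in $B\times(T_1,T_2)$ in the sense of distributions. Such cylinders cover $\Omega_T$, so $u$ is a distributional solution.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:bdry}}]
Near a boundary point, take normal coordinates $(y',s)$, where $s$ is the distance to $\pa\Omega$. Let $J(y',s)\,dy'ds$ be the volume element, and replace $s$ by $y_d\coloneqq\int_0^sJ(y',s')\,ds'$. The coordinates $y=(y',y_d)$ are smooth and preserve volume. In them, the Euclidean metric $\mathsf g$ satisfies $\mathsf g_{id}=0$ on $\{y_d=0\}$ for $i<d$. In a half ball in $\{y_d>0\}$, the function $u$ solves \eqref{CP} with
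\[
A(y,\xi)=\big(\mathsf g^{-1}(y)\xi\cdot\xi\big)^{(p-2)/2}\mathsf g^{-1}(y)\xi .
\]

Let $\mathsf R$ be the reflection in $\{y_d=0\}$. Extend $u$, $u_0$ and $f$ as odd functions of $y_d$, and set $\mathsf g(\mathsf Ry)\coloneqq\mathsf R\,\mathsf g(y)\,\mathsf R$. The extended metric is continuous across $\{y_d=0\}$, and hence Lipschitz. Thus $A$ satisfies (A1)--(A3) in the full ball.

The extension of $u$ belongs to $L^p_{\rm loc}(0,T;W^{1,p})$, because $u$ has zero trace. It is a distributional solution in the full ball. Indeed, the even part of a test function contributes nothing. The odd part vanishes on $\{y_d=0\}$, so it can be used in each half ball after cutting off in $y_d$ and passing to the limit. Theorem \ref{thm:reg} and a finite covering of $\overline\Omega$ now give the result.
\end{proof}

\end{document}
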